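# Gravity–Scalar Matter Interactions from Cubic Vertices: an Exact Model and a Lower Bound on the Number of Mediators

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we study how many intermediate fields are needed to replace all the vertices of gravity coupled to a scalar by cubic ones. In four dimensions we give a cubic Lagrangian exactly equivalent to Einstein gravity with a massive scalar and a cosmological constant, without fixing the gauge. Its mediators are two symmetric tensors and six scalars, 26 components in all, against 40 in the Palatini action for pure gravity. For a massless scalar the two tensors suffice in every dimension $D\ge3$, which gives $D(D+1)$ components. We then prove that in $D\ge4$ every Lorentz and parity invariant cubic model whose low energy limit is Einstein gravity has at least $D(D+1)-2$ mediator components, in any parametrization of the metric. The massless model is therefore optimal up to two scalars, and in $D=26$ a variant attains the bound. No number of massive vectors can do the job.

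## 1 Introduction

In this paper we consider a real scalar coupled to gravity. We generate its infinitely many vertices by the exchange of a few mediators, as the $W$ boson generates the Fermi vertex.

Modesto [1] did this for the vertices with two scalars and $n$ gravitons, using one massive vector. His result holds at tree level, in the gauge $\sqrt{-g}=1$, and in the limit of infinite mediator mass. It leaves out the graviton self-interactions, for which he had proposed mediators of rank 1, 3 and 5 in [2].

For pure gravity the standard cubic action is Palatini's, as used by Deser [3] and by Cheung and Remmen [4]. Its mediator has $D^2(D+1)/2$ components, which is 40 in four dimensions. Ref. [4] also gives a gauge-fixed cubic action with two general two-index mediators. Neither action contains a mass term or a cosmological constant.

Khavkine [5] included these terms by adding the volume form and a Lagrange multiplier. In four dimensions his gravity–scalar sector has degree five and 42 auxiliary components, and he asked whether the degree or the number of auxiliary fields can be lowered. The polynomial actions of Katanaev [6] and Latosh [7] also have vertices beyond cubic order. We know of no earlier lower bound on the number of mediators.

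Any polynomial action becomes cubic if enough fields are added, so the real question is how few are needed. In Section 2 we lower both the degree and the number of fields of [5], with Lagrangians that reproduce every vertex exactly. In Section 3 we prove the lower bound, which is the main result. It covers propagating mediators like those of [1, 2] as well as auxiliary ones.

## 2 The Cubic Model for the Scalar Field

In this section we construct the cubic Lagrangians. We use the signature $(-,+,\dots,+)$ and set $16\pi G_N=1$. Two-index tensors are treated as matrices, with indices moved by $\eta$. The theory to be reproduced is

$$
L_E=\sqrt{-g}\,\Big[R-\tfrac12 g^{\mu\nu}\partial_\mu\varphi\,\partial_\nu\varphi-V\Big],\qquad V=2\Lambda+\tfrac12m^2\varphi^2 . \tag{2.1}
$$

Define

$$
\sigma^{\mu\nu}=\sqrt{-g}\,g^{\mu\nu},\qquad \tau=\sigma^{-1},\qquad \chi=\log\sqrt{-g},\qquad F\cdot G=\sigma^{\mu\nu}\partial_\mu F\,\partial_\nu G .
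$$

Then $\mathrm{tr}(\tau\partial_\mu\sigma)=(D-2)\partial_\mu\chi$. Up to a total derivative, Goldberg's form of the action ([8], or eq. (9) of [4]) is

$$
\sqrt{-g}\,R=L_0(\sigma,\tau)+\tfrac{D-2}{4}\,\chi\cdot\chi, \tag{2.2}
$$

$$
L_0(\sigma,\tau)=\tfrac14\sigma^{\mu\nu}\,\mathrm{tr}(\partial_\mu\tau\,\partial_\nu\sigma)+\tfrac12\tau_{\alpha\beta}\,\partial_\mu\sigma^{\alpha\nu}\partial_\nu\sigma^{\mu\beta}. \tag{2.3}
$$

If $\tau$ is an independent field, $L_0$ is cubic. Multipliers that tie such fields together were used in [4, 5]. The remaining difficulty is the determinant, which enters through $\chi\cdot\chi$ and $\sqrt{-g}\,V$.

### 2.1 The massive scalar in four dimensions

Let $e(\sigma)=\frac12[(\mathrm{tr}\,\sigma)^2-\mathrm{tr}\,\sigma^2]$. This is the sum of the products of pairs of eigenvalues. For a $4\times4$ matrix each pair has a complementary pair, so

$$
e(\sigma)=\det\sigma\;e(\sigma^{-1}). \tag{2.4}
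$$

The determinant is thus a ratio of two quadratic expressions. We introduce symmetric tensors $\tau,\lambda$ and scalars $\rho,r,u,\lambda_1,\lambda_2,\lambda_3$, with the Lagrangian

$$
\begin{aligned}
L_{(1)}={}&L_0(\sigma,\tau)-\tfrac12\sigma^{\mu\nu}\big(\partial_\mu\rho\,\partial_\nu r+\partial_\mu\varphi\,\partial_\nu\varphi\big)-\rho\big(2\Lambda+\tfrac12m^2\varphi^2\big)\\
&+\mathrm{tr}\big[\lambda(\sigma\tau-1)\big]+\lambda_1(\rho r-1)+\lambda_2\big(\rho u-e(\sigma)\big)+\lambda_3\big(ru-e(\tau)\big).
\end{aligned}\tag{2.5}
$$

Every term is at most cubic. We work in a neighbourhood of $\sigma=\tau=1$, $\rho=r=1$, $u=6$.

The multiplier $\lambda$ imposes $\sigma\tau+\tau\sigma=2$. This linear equation for $\tau$ has a unique solution when no two eigenvalues of $\sigma$ sum to zero, and the solution is $\tau=\sigma^{-1}$. The other three constraints and (2.4) give

$$
r=\frac1\rho,\qquad u=\frac{e(\sigma)}{\rho},\qquad \rho^2=\frac{e(\sigma)}{e(\tau)}=\det\sigma^\mu{}_\nu=-g .
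$$

Hence $\rho=e^\chi$ and $-\frac12\rho\cdot r=\frac12\chi\cdot\chi$. By (2.2), $L_{(1)}$ reduces to $L_E$.

The Jacobian of the constraints with respect to $(\tau,\rho,r,u)$ is block triangular. Its tensor block is invertible, as just noted, and its scalar block has determinant $-2\rho ru\neq0$. The equations of $\tau,\rho,r,u$ therefore fix the multipliers as local functions of $\sigma$ and $\varphi$. No mediator propagates, and the solutions of the two theories correspond one to one.

To see the diagrams, put $\sigma=1+h$ and $\tau=1-h+b$. The tensor constraint becomes $\mathrm{tr}[\lambda(b-h^2+hb)]$. A chain of $n-1$ momentum-independent $\lambda b$ propagators then builds the term $(-h)^n$ of $\tau$.

So $L_{(1)}$ generates every vertex of (2.1), at any energy and with no gauge condition, using $20+6=26$ mediator components. A quartic coupling costs one more scalar $\zeta$: eliminating it from $\zeta\varphi^2+r\zeta^2/4g_4$ gives $-g_4\sqrt{-g}\,\varphi^4$.

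### 2.2 The massless scalar in any dimension

When $V=0$ the physical scalar can absorb the determinant, as the dilaton does in [9]. We take symmetric tensors $X^{\mu\nu}$, $Y_{\mu\nu}$, $\lambda$ and a scalar $s$, with

$$
L_{(2)}=L_0(X,Y)+2s\,\partial_\mu s\,\partial_\nu X^{\mu\nu}+c\,X^{\mu\nu}\partial_\mu s\,\partial_\nu s+\mathrm{tr}\big[\lambda(XY-s^2)\big]. \tag{2.6}
$$

As before, the constraint gives $Y=s^2X^{-1}$, and the equation of $Y$ fixes $\lambda$. Define the metric by $\sigma=s^2X$, so that $Y=s^4\tau$, and put $\psi=\log s$. Substitution gives

$$
\begin{aligned}
X^{\mu\nu}\mathrm{tr}(\partial_\mu Y\partial_\nu X)&=\sigma^{\mu\nu}\mathrm{tr}(\partial_\mu\tau\partial_\nu\sigma)+6(D-2)\,\psi\cdot\chi-8D\,\psi\cdot\psi,\\
Y_{\alpha\beta}\partial_\mu X^{\alpha\nu}\partial_\nu X^{\mu\beta}&=\tau_{\alpha\beta}\partial_\mu\sigma^{\alpha\nu}\partial_\nu\sigma^{\mu\beta}-4\,\partial_\mu\psi\,\partial_\nu\sigma^{\mu\nu}+4\,\psi\cdot\psi,\\
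s\,\partial_\mu s\,\partial_\nu X^{\mu\nu}&=\partial_\mu\psi\,\partial_\nu\sigma^{\mu\nu}-2\,\psi\cdot\psi,\\
X^{\mu\nu}\partial_\mu s\,\partial_\nu s&=\psi\cdot\psi .
\end{aligned}
$$

Therefore

$$
L_{(2)}\to L_0(\sigma,\tau)+\tfrac32(D-2)\,\psi\cdot\chi+(c-2D-2)\,\psi\cdot\psi . \tag{2.7}
$$

We now make the identifications

$$
c=\frac{26-D}{4},\qquad \varphi=\sqrt{\frac{D-2}{2}}\;(\chi-3\psi). \tag{2.8}
$$

Then (2.7) equals $L_0+\frac{D-2}4\chi\cdot\chi-\frac12\varphi\cdot\varphi$, which is $L_E$ with $V=0$. The map $(X,s)\mapsto(g,\varphi)$ is invertible. The only mediators are $Y$ and $\lambda$, with $D(D+1)$ components.

On the constraint surface, (2.6) is the Lagrangian of double field theory [10] without the two-form. The dilaton density $s^3$ is shared equally among its three factors.

In $D=26$ we have $c=0$, and $s$ occurs only through $s^2$. We can replace $s^2$ by $\mathrm{tr}(XY)/26$ and take $\lambda$ traceless. The action is still cubic, and the constraint still gives $Y=s^2X^{-1}$. The physical fields are now $X$ and $\mathrm{tr}\,Y$. The mediators are two traceless tensors, with $D(D+1)-2=700$ components.

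### 2.3 Pure gravity

In $D=4$, add to (2.6) a multiplier imposing $e(X)=e(Y)$. By (2.4) this means $s^4=\det X$, that is, $\psi=\chi/6$. With $c=10$, (2.7) becomes (2.2). This model has 22 mediator components.

In any $D\ge3$, a vector of the kind used in [1] generates the last term of (2.2):

$$
L_{(3)}=L_0(\sigma,\tau)+\mathrm{tr}[\lambda(\sigma\tau-1)]+\tfrac12\Phi^\mu\,\mathrm{tr}(\tau\partial_\mu\sigma)-\tfrac{D-2}4\,\tau_{\mu\nu}\Phi^\mu\Phi^\nu .
$$

Its equation gives $\Phi^\mu=\sigma^{\mu\nu}\partial_\nu\chi$, which returns (2.2) with $D(D+2)$ mediator components.

## 3 The Least Number of Mediators

In this section we show that the two tensors cannot be avoided.

A *cubic model* is a Lagrangian of degree at most three in finitely many bosonic tensor fields, with no linear term. It may contain any finite number of derivatives. It is invariant under translations and under $O(1,D-1)$. Its fields are of two kinds:

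- the light fields, namely a symmetric tensor $h$ and possibly a scalar;
- the mediators $\Phi$, with $N$ components in total, whose mass matrix $M$ is invertible.

Here $M$ is the non-derivative quadratic form of the mediators. We assume nothing about its signs, about the kinetic terms of the mediators, or about gauge invariance.

The mediators can be eliminated as a formal series in the light fields and their derivatives, which gives $L_{\rm eff}$. The model *reproduces gravity* if the terms of $L_{\rm eff}$ with at most two derivatives equal a nonzero multiple of (2.1) with $\Lambda=0$, up to a total derivative. The scalar may be massive, massless or absent. The fields $(g,\varphi)$ may be any invertible, analytic, Lorentz covariant functions of the light fields, with $g\propto\eta$ and $\varphi=0$ at the origin. When $V=0$, derivative terms in this map would affect only higher orders in derivatives.

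The Palatini action belongs to this class. So do the models of Section 2 with $\Lambda=0$, once expanded around their vacua.

**Theorem.** *Let $D\ge4$, and let a cubic model reproduce gravity.*

*(a) Its mediators cannot consist only of antisymmetric tensors and at most one symmetric two-index tensor. The antisymmetric tensors may have any rank, scalars and vectors included, and may be present in any number.*

*(b) $N\ge D(D+1)-2$.*

The proof compares four-graviton vertices. We set to zero all light fields except the traceless part $x$ of $h$, and write $p=\mathrm{tr}\,x^2$. All the identities involved are polynomial, so we may complexify and take $\eta=\delta$.

### 3.1 The quartic vertex of a cubic model

Since $M$ is invertible, a shift $\Phi\to\Phi+(c_0+c_1\partial+c_2\partial\partial)x$ removes all quadratic mixing with at most two derivatives. The shift keeps the model cubic and does not change $L_{\rm eff}$. Through two derivatives, the quartic part of $L_{\rm eff}$ is then the current–current term

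$$
-\tfrac12\,J\,\mathcal K^{-1}J,\qquad \mathcal K=M+O(\partial),\qquad J=J_0+J_1+J_2+\dots \tag{3.1}
$$

Here $\mathcal K$ is the kinetic operator of the mediators. The current $J_k$ is bilinear in $x$ and has $k$ derivatives. The part of (3.1) without derivatives is $-\frac12J_0M^{-1}J_0$. The part with two derivatives is

$$
-\tfrac12J_1M^{-1}J_1+(\text{terms with a factor }J_0). \tag{3.2}
$$

Label traceless tensors by their Young diagrams. The matrix $M$ pairs only equivalent representations. The representations that can occur in the currents are:

- in $J_0$: scalars, $[2]$, $[2,2]$ and $[4]$;
- in $J_1$: vectors, three-forms, $[3]$, $[2,1]$, $[5]$, $[4,1]$, $[3,2]$, $[3,1,1]$ and $[2,2,1]$.

Mediators of other types contribute only to the second term of (3.2).

Suppose that $N<D(D+1)-2$, which is twice the dimension of $[2]$. The dimensions listed in Appendix A leave three possibilities for the mediators in the two lists:

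1. antisymmetric tensors and at most one $[2]$;
2. $D=4$, with antisymmetric tensors and one $[2,2]$;
3. $D=4$, with one $[3]$, $[2,1]$ or $[3,1,1]$ and at most one scalar.

Part (a) is the exclusion of case 1 for arbitrary $N$. Part (b) follows once all three cases are excluded.

We first examine the term without derivatives. In $L_E$ we have $\varphi=O(p)$, so the quartic potential is a multiple of $p^2$. Scalar mediators also give multiples of $p^2$.

A single $[2]$ gives a multiple of $\mathrm{tr}\,x^4-p^2/D$. A single $[2,2]$ in $D=4$ gives a multiple of $\frac73p^2-4\,\mathrm{tr}\,x^4$, which is the squared Weyl part of $x_{\mu\alpha}x_{\nu\beta}-x_{\mu\beta}x_{\nu\alpha}$. For traceless $x$ in $D\ge4$, the invariants $\mathrm{tr}\,x^4$ and $p^2$ are independent. The coupling of this single tensor in $J_0$ must therefore vanish.

In all three cases, then, **$J_0$ is proportional to $p$.**

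### 3.2 Five invariants of a quartic vertex

Write a quartic two-derivative Lagrangian using first derivatives only. Call a monomial *negligible* if it contains a factor $p$, $\partial_\mu p$ or $\partial_\mu x_{\mu\nu}$. We write $\approx$ for equality up to negligible terms and total derivatives. The second term of (3.2) is negligible.

The other complete contractions are

$$
\begin{aligned}
A_1&=\mathrm{tr}(x^2\partial_\mu x\,\partial_\mu x),& A_2&=\mathrm{tr}(x\,\partial_\mu x\,x\,\partial_\mu x),\\
B_1&=x_{\mu\nu}\,\mathrm{tr}(x\,\partial_\mu x\,\partial_\nu x),& B_2&=(x^2)_{\mu\nu}\,\mathrm{tr}(\partial_\mu x\,\partial_\nu x),
\end{aligned}
$$

together with the chains $\langle ij\rangle$, $i\ne j$. The chain $\langle ij\rangle$ is $(xxxx)_{\mu\nu}$ with $\partial_\mu$ acting on the $i$-th factor and $\partial_\nu$ on the $j$-th.

Transposition gives $\langle i,j\rangle=\langle5-j,5-i\rangle$. Chains with $i=1$ or $j=4$ are negligible. Five chains remain:

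$$
C_1=\langle41\rangle,\qquad C_2=\langle21\rangle,\qquad C_3=\langle23\rangle,\qquad \langle31\rangle,\qquad\langle32\rangle .
$$

There are two sources of relations among these monomials.

*Total derivatives.* A Lagrangian quadratic in first derivatives is a total derivative only if it has the form $\partial_\mu(\alpha_I^{\mu\nu}(x)\,\partial_\nu x^I)$, with $\alpha$ antisymmetric in $\mu\nu$ [11]. The Poincaré homotopy formula gives an $\alpha$ that is polynomial and covariant.

At quartic order the possible one-forms $\alpha$ are the antisymmetric parts of $p\,x\,dx$, of $dx\,x^3$ and of $x\,dx\,x^2$. The first gives only negligible terms. The other two give $\langle21\rangle+\langle31\rangle+\langle41\rangle\approx0$ and $\langle32\rangle+\langle42\rangle-\langle23\rangle-\langle43\rangle\approx0$. Hence

$$
\langle31\rangle\approx-C_1-C_2,\qquad \langle32\rangle\approx C_1+2C_2+C_3 . \tag{3.3}
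$$

*Identities of the dimension.* By the second fundamental theorem for $O(D)$ [12], every linear relation among complete contractions comes from antisymmetrizing a set of $D+1$ indices and contracting it with another such set. Our monomials have ten indices, so there is no relation for $D\ge5$.

In $D=4$ each symmetric $x$ must give one index to each set of five. The two derivatives then go one to each set, so there is exactly one relation. Expanding it into cycles gives

$$
-4A_1-2A_2-4B_1-2B_2+2\sum_{i\ne j}\langle ij\rangle\approx0 .
$$

By (3.3), this is

$$
2A_1+A_2+2B_1+B_2-2C_2-2C_3\approx0 . \tag{3.4}
$$

Now use (3.3) to bring a vertex to the form $\sum a_iA_i+\sum b_iB_i+\sum c_iC_i$, and define

$$
f_1=b_1-2b_2,\quad f_2=c_1,\quad f_3=c_2+2b_2,\quad f_4=a_1-2a_2,\quad f_5=c_3+2b_2 . \tag{3.5}
$$

All five numbers vanish on (3.4). In every $D\ge4$ they therefore depend only on the action, and they vanish on negligible terms.

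### 3.3 The Einstein vertex

By covariance and invertibility, after constant rescalings of $x$ and $\sigma$ we have

$$
\sigma=1+x+ax^2+bx^3+k_1\,p+k_2\,p\,x+k_3\,\mathrm{tr}\,x^3+O(x^4).
$$

The constants $a,b,k_i$ describe the parametrization and are arbitrary.

The $k_1$ and $k_2$ terms give negligible monomials. The $k_3$ term enters the quartic vertex only through the free Lagrangian, where it multiplies $\partial_\mu x_{\mu\nu}$, so it too is negligible. The terms $\chi\cdot\chi$ and $\varphi\cdot\varphi$ give multiples of $(\partial p)^2$.

It remains to expand $L_0$, using $\tau=1-x+(1-a)x^2+(2a-1-b)x^3+\dots$ The quartic part of $\sigma^{\mu\nu}\mathrm{tr}(\partial_\mu\tau\partial_\nu\sigma)$ is

$$
(2a-1-2b)(2A_1+A_2)+2a(1-a)(A_1+A_2)+2(1-2a)B_1-aB_2 .
$$

The quartic part of the second structure in (2.3), $(\partial_\nu\sigma\,\tau\,\partial_\mu\sigma)_{\mu\nu}$, is

$$
\begin{aligned}
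&(1-a)\langle41\rangle-2a\big(\langle41\rangle+\langle31\rangle\big)+a^2\big(\langle41\rangle+2\langle31\rangle+\langle32\rangle\big)+2b\big(\langle41\rangle+\langle31\rangle+\langle21\rangle\big)\\
&\qquad\approx(1-a)C_1+2aC_2+a^2C_3 .
\end{aligned}
$$

Adding the two with weights $\frac14$ and $\frac12$, we find

$$
(f_1,\dots,f_5)=\tfrac12\big(1-a,\;1-a,\;a,\;-a(1-a),\;-a(1-a)\big).
$$

Thus, for every parametrization and every overall normalization,

$$
f_1=f_2,\qquad f_2+f_3\neq0, \tag{3.6}
$$

$$
f_4=f_5,\qquad f_4(f_2+f_3)+f_2f_3=0 . \tag{3.7}
$$

### 3.4 Comparison

In cases 1 and 2, only vectors and three-forms contribute to $J_1M^{-1}J_1$.

A vector current is a combination of $\partial_\mu p$, $x_{\mu\nu}\partial_\alpha x_{\alpha\nu}$ and

$$
j_\mu=x_{\alpha\beta}\,\partial_\alpha x_{\beta\mu}.
$$

Products involving the first two are negligible, and $j_\mu j_\mu=C_3$. Any number of vectors therefore gives $f\propto(0,0,0,0,1)$.

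The only three-form current is the totally antisymmetric part of $\Omega_{\mu,\alpha\beta}=[x,\partial_\mu x]_{\alpha\beta}$. Its square is proportional to

$$
\begin{aligned}
\tfrac12\Omega_{\mu,\alpha\beta}\Omega_{\mu,\alpha\beta}+\Omega_{\mu,\alpha\beta}\Omega_{\alpha,\beta\mu}
&=A_1-A_2+2\langle31\rangle-\langle41\rangle-\langle32\rangle\\
&\approx A_1-A_2-4C_1-4C_2-C_3 .
\end{aligned}
$$

Any number of three-forms therefore gives $f\propto(0,-4,-4,3,-1)$.

Every combination of these two contributions has $f_1=0$ and $f_2=f_3$. The condition $f_1=f_2$ then forces $f_2+f_3=0$, which contradicts (3.6). This excludes cases 1 and 2 and proves (a). It also proves (b) for $D\ge5$. Case 3 is excluded in Appendix A, which completes the proof. ∎

## 4 Outlook and conclusions

In this paper we reproduced all the interactions of gravity and scalar matter with cubic vertices, and we bounded the number of mediators that this requires. For a massless scalar in four dimensions the complete Lagrangian is

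$$
\begin{aligned}
L={}&\tfrac14X^{\mu\nu}\mathrm{tr}(\partial_\mu Y\partial_\nu X)+\tfrac12Y_{\alpha\beta}\partial_\mu X^{\alpha\nu}\partial_\nu X^{\mu\beta}\\
&+2s\,\partial_\mu s\,\partial_\nu X^{\mu\nu}+\tfrac{11}2X^{\mu\nu}\partial_\mu s\,\partial_\nu s+\mathrm{tr}[\lambda(XY-s^2)] .
\end{aligned}
$$

For a massive scalar it is (2.5). With $\Lambda=0$, the least number of mediator components obeys the following bounds.

| Theory | Lower bound | Section 2 | Palatini-based action |
|---|---|---|---|
| massless scalar, $D\ge4$ | $D(D+1)-2$ | $D(D+1)$ | $D^2(D+1)/2$ |
| massless scalar, $D=26$ | 700 | 700 | 9126 |
| massless scalar, $D=4$ | 18 | 20 | 40 |
| pure gravity, $D=4$ | 18 | 22 | 40 |
| massive scalar, $D=4$ | 18 | 26 | 42, of degree five [5] |

In each row our model consists of two traceless symmetric tensors and a few scalars. By part (a), one of the two tensors cannot be traded for further scalars, vectors or forms. In particular, the vector mechanism of [1] cannot be extended to the graviton self-interactions.

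We have not determined the exact minimum for $D\ne26$. The lower bound does not cover actions that lack parity invariance, or those whose extra gauge symmetries make the mass matrix singular. Our mediators do not propagate, so the models introduce no new physical scale.

## Appendix A. Mediators of Higher Rank

The dimensions of the relevant representations are as follows [13].

| Type | Dimension | $D=4$ | $D=5$ |
|---|---|---|---|
| $[3]$ | $D(D-1)(D+4)/6$ | 16 | 30 |
| $[2,1]$ | $D(D^2-4)/3$ | 16 | 35 |
| $[2,2]$ | $D(D+1)(D+2)(D-3)/12$ | 10 | 35 |
| $[4]$ | $D(D^2-1)(D+6)/24$ | 25 | 55 |
| $[5]$ | $D(D^2-1)(D+2)(D+8)/120$ | 36 | 91 |
| $[4,1]$ | $D(D-1)(D^2-4)(D+6)/30$ | 48 | 154 |
| $[3,2]$ | $D(D-1)(D-3)(D+2)(D+4)/24$ | 24 | 105 |
| $[3,1,1]$ | $D(D+1)(D-2)(D-3)(D+4)/20$ | 16 | 81 |
| $[2,2,1]$ | $D(D^2-1)(D+2)(D-4)/24$ | 0 | 35 |

At $D=5$ each entry exceeds $D(D+1)-2=28$, and its ratio to $D(D+1)-2$ increases with $D$. At $D=4$ the tensor $[2]$ has 9 components, so no two of these tensors, $[2]$ included, fit within $N\le17$. This gives the three cases of Section 3.1.

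In case 3 the vertex is $\approx$ a constant times the square of one irreducible current. The constant is nonzero by (3.6). We can drop it, because (3.6) and (3.7) are homogeneous.

**Three-index currents.** We represent $[3]$ and $[2,1]$ by tensors $T_{\mu,\alpha\beta}$ symmetric in $\alpha\beta$. Up to pure traces and terms containing $\partial_\mu x_{\mu\nu}$, the general current is $T=uU+vV+\frac w3W$, where

$$
U_{\mu,\alpha\beta}=x_{\mu\gamma}\partial_\gamma x_{\alpha\beta},\qquad V_{\mu,\alpha\beta}=\partial_\mu(x^2)_{\alpha\beta},\qquad W_{\mu,\alpha\beta}=\Omega_{\alpha,\mu\beta}+\Omega_{\beta,\mu\alpha}.
$$

Define $N_1(T,T')=T_{\mu,\alpha\beta}T'_{\mu,\alpha\beta}$ and $N_2(T,T')=T_{\mu,\alpha\beta}T'_{\alpha,\mu\beta}$. Contracting and using (3.3) gives:

| Pair | $N_1$ | $N_2$ |
|---|---|---|
| $UU$ | $B_2$ | $C_1+2C_2+C_3$ |
| $UV$ | $2B_1$ | $-C_1$ |
| $VV$ | $2A_1+2A_2$ | $C_3$ |
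| $WU$ | $2C_1+4C_2$ | $-N_1/2$ |
| $WV$ | $4C_2+2C_3$ | $-N_1/2$ |
| $WW$ | $4A_1-4A_2+8C_1+8C_2+2C_3$ | $-N_1/2$ |

Up to $\partial p$ and divergence terms, the traces are $T_{\alpha,\alpha\mu}=(u+v+\frac w3)j_\mu$ and $T_{\mu,\alpha\alpha}=-\frac23w\,j_\mu$.

**Type $[3]$.** The square is proportional to $N_1+2N_2$ plus a multiple of $C_3$. Hence

$$
f_1=-f_2=2u(2v-u),\qquad f_3=6u^2,\qquad f_4=-2v^2 .
$$

By (3.6), $f_2=0$ and $u=2v\ne0$. Then $f_3f_4\neq0$, which contradicts (3.7).

**Type $[2,1]$.** The square of the traceless part is proportional to

$$
N_1-N_2-\tfrac13\,(T_{\alpha,\alpha\mu}-T_{\mu,\alpha\alpha})^2\approx N_1-N_2-\tfrac13(u+v+w)^2C_3 .
$$

Hence

$$
\begin{aligned}
f_1&=4uv-2u^2, & f_2&=2uv-u^2+2uw+\tfrac43w^2,\\
f_3&=4uw+4vw+\tfrac43w^2, & f_4&=2w^2-2v^2,\\
f_5&=u^2-v^2+2vw+\tfrac13w^2-\tfrac13(u+v+w)^2 .
\end{aligned}
$$

The conditions $f_1=f_2$ and $f_4=f_5$ read

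$$
2uv-u^2=2uw+\tfrac43w^2,\qquad u^2+v^2-uv-uw+2vw-3w^2=0 .
$$

If $u=0$, they give $w=v=0$, which violates (3.6). So we set $u=1$ and $w=t/2$. The first condition gives $v=(t^2+3t+3)/6$. The second becomes

$$
q(t)\equiv t^4+12t^3+27=0 . \tag{A.1}
$$

In particular $t\ne0$. In terms of $t$,

$$
f_2=\tfrac23t(t+3),\qquad f_3=\tfrac13t(t^2+4t+9),\qquad f_4=-\tfrac1{18}(t^2+3)(t^2+6t+3).
$$

The last condition of (3.7) is then

$$
(t^2+3)(t^2+6t+3)(t^2+6t+15)-12t(t+3)(t^2+4t+9)=0 .
$$

Modulo $q$, the left side equals $-24(20t^3+3t^2+45)$. Now

$$
5q-3(20t^3+3t^2+45)=t^2(5t^2-9),
$$

so $t^2=9/5$. Substituting this into $20t^3+3t^2+45=0$ gives $t=-7/5$, whose square is not $9/5$. There is no solution.

**Type $[3,1,1]$.** In $D=4$ this is a symmetric traceless pseudotensor of rank three. Its current contains one $\epsilon$ tensor. By symmetry, that tensor must carry one free index, the derivative, and one index of each $x$. The current is therefore the traceless part of the cubic form

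$$
S(n)=\epsilon_{\mu\nu\alpha\beta}\,n_\mu\,(xn)_\nu\,\partial_\alpha(xn)_\beta .
$$

We only need $f_1$ and $f_2$, which can be read off at a single point. Take $x=\mathrm{diag}(x_1,\dots,x_4)$ with $x_4=-x_1-x_2-x_3$ and $p=0$. Let the only nonzero derivatives be $v_1=\partial_1x_{23}$, $v_2=\partial_2x_{31}$ and $v_3=\partial_3x_{12}$. Then $C_3$ and all negligible monomials vanish. The others contribute as follows.

- To the coefficient of $v_3^2$, the monomials $A_1,A_2,B_1,B_2$ contribute $x_1^2+x_2^2$, $\;2x_1x_2$, $\;x_3(x_1+x_2)$, $\;2x_3^2$.
- To the coefficient of $v_1v_3$, the chains $\langle41\rangle,\langle31\rangle,\langle21\rangle,\langle32\rangle$ contribute $2x_2^2$, $\;x_2(x_1+x_3)$, $\;x_1^2+x_3^2$, $\;2x_1x_3$.

Let braces denote the coefficient of a monomial. By (3.3) and (3.5),

$$
f_1=\{x_1x_3v_3^2\}-\{x_3^2v_3^2\},\qquad f_2=\tfrac12\{x_2^2v_1v_3\}-\{x_1x_2v_1v_3\}+\tfrac12\{x_1x_3v_1v_3\}.
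$$

Neither expression changes when a multiple of $p$ is added.

At this point $S=\pm n_4\sum_{i=1}^3s_in_i^2$, with $s_1=(x_4-x_1)(v_2-v_3)$ and its cyclic permutations. The square of the traceless part is proportional to $6\sum s_i^2-(\sum s_i)^2$. Its coefficients of $v_3^2$ and $v_1v_3$ are, respectively,

$$
6(x_4-x_1)^2+6(x_4-x_2)^2-(x_1-x_2)^2,\qquad -12(x_4-x_2)^2-2(x_2-x_3)(x_1-x_2).
$$

They give $f_1=36-12=24$ and $f_2=-23+50-11=16$. This contradicts (3.6), and case 3 is excluded.

## Appendix B. The Choice of Gauge

Part (a) of the theorem survives gauge fixing. The gauge $\sqrt{-g}=\text{const}$ of [1] only fixes the constants $k_i$ in Section 3.3, and these were arbitrary.

Next consider a term $F_\mu F^\mu$, where $F_\mu$ is a Lorentz vector built from $h$ with one derivative. The linear part of $F_\mu$ is a multiple of $\partial_\nu x_{\nu\mu}$, and its quadratic part is a vector current. Such a term therefore changes only $f_5$. The argument of Section 3.4 uses only $f_1$, $f_2$ and $f_3$.

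The models of Section 2 stay cubic after gauge fixing. Apply the Faddeev–Popov procedure to $L_E$ and then restore the mediators. Choose the linear gauge function $\partial_\mu\sigma^{\mu\nu}$ for $L_{(1)}$, and $\partial_\mu(X^{\mu\nu}+2s\eta^{\mu\nu})$ for $L_{(2)}$. The gauge-fixing term is then quadratic. The fields $\sigma$, $X$ and $s$ transform as tensor densities, so the ghost term is at most cubic.

In the functional integral the multipliers produce delta functions. Integrating over the remaining mediators leaves the Einstein integrand times a Jacobian that contains no derivatives. For $L_{(2)}$ this Jacobian equals one in dimensional regularization, so the equivalence extends to all loops. For $L_{(1)}$ the loop statement is only formal, since (2.4) requires a regulator that keeps the index algebra four dimensional.
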